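\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V(x)$ on $\R^n$, where $m\in\N$ and $n>4m-1$. Erdo\u{g}an, Goldberg and Green proved that if $\frac{2n}{n-4m+1}<p\leq\infty$ and $0\leq\alpha<\frac{n+1}{2}-2m-\frac np$, then the wave operators are unbounded on $L^p(\R^n)$ for some real, compactly supported $V\in C^\alpha(\R^n)$. We give a short proof of the full theorem by applying the wave operator to a fast wave packet. The proof uses Duhamel's formula, the leading asymptotics of the free Green's function and Baire's theorem. It needs no dispersive estimate and no information about the spectrum or resolvent of $H$. It also shows that a generic $C^\alpha$ potential supported in a fixed ball is a counterexample for all of these $p$ at once.
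\end{abstract}

\title[Unboundedness of wave operators on $L^p$]{A short proof of the failure of $L^p$ bounds for wave operators of classical and higher order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note concerns the equation
$$
i\psi_t=(-\Delta)^m\psi+V\psi,\qquad x\in\R^n,\quad m\in\N,
$$
where $V$ is real, bounded and compactly supported. Write $H_0=(-\Delta)^m$ and $H_V=H_0+V$. The wave operators are the strong limits in $L^2(\R^n)$
$$
W_\pm=W_\pm(V)=\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}.
$$
We call $W_\pm$ unbounded on $L^p$ if there is no constant $C$ such that $\|W_\pm f\|_p\leq C\|f\|_p$ for all Schwartz functions $f$. Erdo\u{g}an, Goldberg and Green \cite{EGG} showed that this happens in high dimensions for potentials of limited smoothness. Our purpose is to give a simpler proof of their result, which is the first assertion of the theorem below. Let $B=B(0,2)$, and let $X_\alpha$ be the Banach space of real-valued functions in $C^\alpha(\R^n)$ that vanish outside $B$.

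\begin{theorem}\label{thm:main}
Let $m\in\N$, $n>4m-1$, $\frac{2n}{n-4m+1}<p\leq\infty$ and $0\leq\alpha<\frac{n+1}{2}-2m-\frac np$. Then there is a real-valued, compactly supported $V\in C^\alpha(\R^n)$ such that $W_+$ and $W_-$ are both unbounded on $L^p(\R^n)$. In fact, this holds for every $V$ in a dense $G_\delta$ subset of $X_\alpha$ that does not depend on $p$.
\end{theorem}

In the positive direction, Yajima \cite{Yaj} for $m=1$, and Erdo\u{g}an and Green \cite{EG1,EG2} for $m>1$, gave conditions under which $W_\pm$ are bounded on $L^p$ for all $1\leq p\leq\infty$ when $n>2m$. For $n>4m-1$ these conditions include a Fourier--Lebesgue bound on a weighted version of $V$, which is a form of smoothness. More recent counterexamples come from the behavior at zero energy \cite{HY,CMY} or from slow decay of the potential \cite{HT}. Theorem~\ref{thm:main}, by contrast, is a high energy phenomenon.

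The only earlier proof we know is the one in \cite{EGG}. It builds on the counterexample of Goldberg and Visan \cite{GV} to the dispersive estimate for $m=1$, and it is indirect. One first proves a family of dispersive estimates for $H_0$. If $W_\pm$ were bounded, asymptotic completeness and the intertwining identity would transfer these to $H_V$. The transferred estimates are then disproved using Stone's formula and a long Born expansion. The first term is evaluated by stationary phase. The tail requires the absence of large embedded eigenvalues, the limiting absorption principle for $H_V$ and bounds on iterated resolvent kernels. The terms in between are removed by polynomial interpolation in a coupling constant. None of these steps is used here. That longer route does also show the failure of dispersive estimates, which we do not reprove.

We instead apply $W_-$ to a wave packet $f_L=e^{iLx_1}f_0$ of unit width, and measure the result in $L^2$ on a ball of radius about $1/L$ around the origin. There are two estimates.
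\begin{enumerate}
\item[(i)] A potential $U$ that oscillates like $e^{-iL(|y|+y_1)}$ acts as a stack of parabolic mirrors and focuses the packet at the origin. Its first Born term on the small ball has norm at least $cL^{\frac12-2m}\|U\|_\infty$.
\item[(ii)] The packet crosses $B$ in a time of about $L^{1-2m}$. As a result, adding $U$ to any fixed potential $V$ changes the rest of the Born series by only $O(L^{2-4m}\|U\|_\infty)$ in $L^2$.
\end{enumerate}
Since $2-4m<\frac12-2m$, the first effect dominates near every $V$, and Baire's theorem finishes the proof. It is important that (ii) bounds the \emph{change} in the tail rather than its size. To keep $U$ bounded in $C^\alpha$ we must take $\|U\|_\infty\approx L^{-\alpha}$, and this factor appears in both estimates. This is why one Born term is enough, however large $\alpha$ is.

Several ideas are borrowed. Focusing the first reflection by an oscillating potential, and passing to a single potential by a category argument (there, the uniform boundedness principle), go back to \cite{GV}. Our paraboloids are the ellipsoids of that paper with one focus sent to infinity. Localizing at frequency $L$ and testing at scale $1/L$ is as in \cite{EGG}, and the splitting of the free resolvent is as in \cite{FSWY,EGG}. The time-dependent Born approximation for fast wave packets is the basis of the Enss--Weder method in inverse scattering \cite{EW,Wed}. What we add is the direct test of $W_-$, together with the use of (ii) to apply Baire's theorem to the nonlinear map $V\mapsto W_-(V)$ itself.

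Section~\ref{sec:free} contains the one estimate we need for the free evolution. In Section~\ref{sec:fail} we prove (i) and (ii) and obtain the potentials, which settles the case $p=\infty$. In Section~\ref{sec:p} we get the whole range of $p$ from H\"older's inequality. Implicit constants may depend on $n$, $m$, $\alpha$, $p$ and two fixed cutoff functions, but not on $L$, $t$ or the potentials.

\section{The free wave packet estimate}\label{sec:free}

Fix $a\in C_c^\infty(B(0,\frac16))$ with $a\geq0$ and $\int a=1$. With $e_1=(1,0,\dots,0)$, set
\begin{equation}\label{eq:fL}
f_L(x)=\int_{\R^n}e^{ix\cdot\xi}a(\xi-Le_1)\,d\xi=e^{iLx_1}f_0(x).
\end{equation}
This is a nonzero Schwartz function, and $\|f_L\|_p$ does not depend on $L$.

\begin{lemma}\label{lem:free}
For $L\geq1$ and $j=0,1$,
$$
\int_{\R}|t|^j\,\|e^{-itH_0}f_L\|_{L^2(B)}\,dt\les L^{(1+j)(1-2m)}.
$$
\end{lemma}

\begin{proof}
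Put $s=L^{2m-1}t$ and $\Phi(\eta)=L|e_1+\eta/L|^{2m}$. Then
$$
e^{-itH_0}f_L(x)=e^{iLx_1}\int_{\R^n}e^{-is\Phi(\eta)}e^{ix\cdot\eta}a(\eta)\,d\eta .
$$
The derivative $\partial_1\Phi=2m|e_1+\eta/L|^{2m-2}(1+\eta_1/L)$ is a fixed polynomial in $\eta/L$. On the support of $a$ it is at least $(5/6)^{2m-1}$, and its derivatives are bounded uniformly in $L\geq1$. The $\eta$-derivatives of $e^{ix\cdot\eta}a(\eta)$ are bounded uniformly in $x\in B$. Using the trivial bound for $|s|\leq1$ and three integrations by parts in $\eta_1$ for $|s|>1$, we get
$$
|e^{-itH_0}f_L(x)|\les(1+L^{2m-1}|t|)^{-3},\qquad x\in B.
$$
Integrating in $x$ and $t$ proves the lemma.
\end{proof}

\section{Failure of the $L^\infty$ bound}\label{sec:fail}

Let $V$ be real, bounded and zero outside $B$. Then $H_V$ is self-adjoint on the domain of $H_0$, and
$$
\tfrac{d}{dt}\,e^{itH_V}e^{-itH_0}f_L=ie^{itH_V}Ve^{-itH_0}f_L .
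$$
By Lemma~\ref{lem:free}, the $L^2$ norm of the right side is integrable in $t$. This gives Cook's formula \cite{Cook},
$$
W_-(V)f_L=f_L-i\int_{-\infty}^0e^{itH_V}Ve^{-itH_0}f_L\,dt .
$$
(The same argument on the dense set of $f$ with $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$ is the usual proof that $W_\pm$ exist.) We separate the first Born term from the tail by writing
\begin{equation}\label{eq:born}
W_-(V)f_L=f_L+\Omega_L(V)+T_L(V),
\end{equation}
where
\begin{align*}
\Omega_L(V)&=-i\int_{-\infty}^0e^{itH_0}Ve^{-itH_0}f_L\,dt,\\
T_L(V)&=-i\int_{-\infty}^0\big(e^{itH_V}-e^{itH_0}\big)Ve^{-itH_0}f_L\,dt .
\end{align*}
The map $\Omega_L$ is linear and is defined for complex $V$ as well. By Lemma~\ref{lem:free},
\begin{equation}\label{eq:upper}
\|\Omega_L(V)\|_2\les L^{1-2m}\|V\|_\infty .
\end{equation}

\subsection{The first Born term}

Let $B_L=B(0,\frac1{6L})$.

\begin{prop}\label{prop:first}
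Let $\alpha\geq0$. For every sufficiently large $L$ there is a real $U_L\in C_c^\infty(B)$ such that
$$
\|U_L\|_\infty\leq1,\qquad \|U_L\|_{C^\alpha}\les L^\alpha,\qquad \|\Omega_L(U_L)\|_{L^2(B_L)}\gtrsim L^{\frac12-2m}.
$$
\end{prop}

We use two classical facts. Let $\nu=\frac n2-1$. For $\operatorname{Im}\zeta>0$, the kernel of $(-\Delta-\zeta^2)^{-1}$ is $\frac i4(\frac{\zeta}{2\pi r})^{\nu}H^{(1)}_\nu(\zeta r)$, where $r=|x-y|$; see, for example, \cite[Section 2]{GV}. The Hankel function satisfies
$$
H_\nu^{(1)}(z)=\Big(\frac2{\pi z}\Big)^{\frac12}e^{i(z-\frac{\nu\pi}2-\frac\pi4)}\big(1+O(|z|^{-1})\big),\qquad |z|\geq1,\quad 0\leq\arg z<\pi;
$$
see \cite[(10.17.5)]{NIST}.

Now let $0<\arg\zeta<\pi/m$ and $\zeta_\ell=e^{i\pi\ell/m}\zeta$. By partial fractions, the kernel of $(H_0-\zeta^{2m})^{-1}$ is
$$
G(\zeta,r)=\frac{i}{4m}\sum_{\ell=0}^{m-1}\zeta_\ell^{2-2m}\Big(\frac{\zeta_\ell}{2\pi r}\Big)^{\nu}H_\nu^{(1)}(\zeta_\ell r).
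$$
For $r>0$ this expression extends continuously to $\zeta=k>0$. The terms with $\ell\geq1$ then decay exponentially in $kr$. Hence, for a constant $c_{n,m}\neq0$,
\begin{equation}\label{eq:green}
G(k,r)=c_{n,m}\,k^{\frac{n+1}2-2m}\,r^{\frac{1-n}2}e^{ikr}\big(1+O(k^{-1})\big)\qquad\text{as }k\to\infty,
\end{equation}
uniformly for $\frac12\leq r\leq3$.

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Fix a nonzero $\rho\in C_c^\infty(\{1<|y|<2\})$ with $0\leq\rho\leq1$, and let
$$
Z(y)=\rho(y)e^{-iL(|y|+y_1)}.
$$
Then $|Z|\leq1$. The derivatives of $Z$ of order $j$ are $O(L^j)$, so $\|Z\|_{C^\alpha}\les L^\alpha$ by interpolation. It is enough to prove the lower bound for $\Omega_L(Z)$, since by linearity one of $\operatorname{Re}Z$ and $\operatorname{Im}Z$ then serves as $U_L$.

Insert a factor $e^{\eps t}$, $\eps>0$, in the integral defining $\Omega_L(Z)$. Using \eqref{eq:fL}, Fubini's theorem and the identity
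$$
i\int_{-\infty}^0e^{\eps t}e^{it(H_0-E)}\,dt=(H_0-E-i\eps)^{-1},\qquad E\in\R,
$$
we see that the modified expression equals
$$
-\int_{\R^n}a(\xi-Le_1)\,(H_0-|\xi|^{2m}-i\eps)^{-1}\big[Z(y)e^{iy\cdot\xi}\big]\,d\xi .
$$
As $\eps\to0$ it converges to $\Omega_L(Z)$ in $L^2$, by Lemma~\ref{lem:free} and dominated convergence. For $x\in B_L$ and $y\in\operatorname{supp}\rho$ we have $\frac12\leq r=|x-y|\leq3$. There the resolvent kernel converges to $G(|\xi|,r)$, uniformly for $|\xi-Le_1|\leq\frac16$. Thus, for almost every $x\in B_L$,
\begin{align*}
\Omega_L(Z)(x)&=-\iint a(\xi-Le_1)\,G(|\xi|,r)\,Z(y)e^{iy\cdot\xi}\,dy\,d\xi\\
&=-c_{n,m}L^{\frac{n+1}2-2m}\bigg(\iint a(\xi-Le_1)\rho(y)\,r^{\frac{1-n}2}e^{i\theta}\,dy\,d\xi+O(L^{-1})\bigg).
\end{align*}
In the second line we used \eqref{eq:green} and $\big||\xi|-L\big|\leq\frac16$, and the phase is
$$
\theta=(|\xi|-L)\,r+L\,(r-|y|)+(\xi-Le_1)\cdot y .
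$$
Since $\big|r-|y|\big|\leq|x|\leq\frac1{6L}$, we have $|\theta|\leq\frac36+\frac16+\frac26=1$, and so $\cos\theta\geq\frac12$. The real part of the last double integral is therefore bounded below by a positive constant independent of $x$ and $L$. For large $L$ this gives $|\Omega_L(Z)|\gtrsim L^{\frac{n+1}2-2m}$ almost everywhere on $B_L$. As $|B_L|^{1/2}\approx L^{-n/2}$, the proposition follows.
\end{proof}

\subsection{The increment of the tail}

\begin{prop}\label{prop:tail}
Let $V$ and $V'$ be real, bounded and zero outside $B$. For $L\geq1$,
$$
\|T_L(V')-T_L(V)\|_2\les L^{2-4m}\big(\|V'\|_\infty+\|V\|_\infty\big)\|V'-V\|_\infty .
$$
\end{prop}

\begin{proof}
Duhamel's formula
$$
e^{itH_{V'}}-e^{itH_V}=i\int_0^te^{isH_{V'}}(V'-V)e^{i(t-s)H_V}\,ds
$$
and unitarity give $\|e^{itH_{V'}}-e^{itH_V}\|_{2\to2}\leq|t|\,\|V'-V\|_\infty$. In the same way, $\|e^{itH_{V'}}-e^{itH_0}\|_{2\to2}\leq|t|\,\|V'\|_\infty$. Now
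\begin{multline*}
\big(e^{itH_{V'}}-e^{itH_0}\big)V'-\big(e^{itH_V}-e^{itH_0}\big)V\\
=\big(e^{itH_{V'}}-e^{itH_0}\big)(V'-V)+\big(e^{itH_{V'}}-e^{itH_V}\big)V .
\end{multline*}
Since $V$ and $V'$ vanish outside $B$, it follows that
$$
\|T_L(V')-T_L(V)\|_2\leq\big(\|V'\|_\infty+\|V\|_\infty\big)\|V'-V\|_\infty\int_{-\infty}^0|t|\,\|e^{-itH_0}f_L\|_{L^2(B)}\,dt .
$$
Apply Lemma~\ref{lem:free} with $j=1$.
\end{proof}

\subsection{Failure of the bound for the full wave operator}

\begin{prop}\label{prop:generic}
Let $\alpha\geq0$. There is a dense $G_\delta$ set $\mathcal G_\alpha\subset X_\alpha$ such that each $V\in\mathcal G_\alpha$ satisfies
\begin{equation}\label{eq:large}
\|W_-(V)f_L\|_{L^2(B_L)}>\frac{L^{\frac12-2m-\alpha}}{\log L}
\end{equation}
along some sequence $L\to\infty$.
\end{prop}

\begin{proof}
For an integer $N\geq2$, let $\mathcal O_N$ be the set of $V\in X_\alpha$ that satisfy \eqref{eq:large} for some $L\geq N$. By \eqref{eq:born}, \eqref{eq:upper} and Proposition~\ref{prop:tail}, each map $V\mapsto W_-(V)f_L$ is continuous from $X_\alpha$ to $L^2$. Hence $\mathcal O_N$ is open.

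To see that it is dense, fix $V\in X_\alpha$ and $0<\delta<1$, and put
$$
V'=V+\delta L^{-\alpha}U_L .
$$
Then $\|V'-V\|_{C^\alpha}\les\delta$ and $\|V'-V\|_\infty\leq\delta L^{-\alpha}\leq1$. By \eqref{eq:born},
$$
W_-(V')f_L-W_-(V)f_L=\delta L^{-\alpha}\Omega_L(U_L)+T_L(V')-T_L(V).
$$
Propositions~\ref{prop:first} and~\ref{prop:tail} give constants $c>0$ and $C_V$, independent of $L$, such that for large $L$
$$
\|W_-(V')f_L\|_{L^2(B_L)}+\|W_-(V)f_L\|_{L^2(B_L)}\geq\delta L^{-\alpha}\big(cL^{\frac12-2m}-C_VL^{2-4m}\big).
$$
Since $2-4m<\frac12-2m$, the right side exceeds $2L^{\frac12-2m-\alpha}/\log L$ once $L\geq N$ is large enough. Then at least one of $V$ and $V'$ lies in $\mathcal O_N$. As $\delta$ was arbitrary, $\mathcal O_N$ is dense. By Baire's theorem, $\mathcal G_\alpha=\bigcap_N\mathcal O_N$ is a dense $G_\delta$ set.
\end{proof}

Complex conjugation commutes with $H_0$ and $H_V$, so $W_+\overline f=\overline{W_-f}$. Thus $W_+$ is unbounded on $L^p$ exactly when $W_-$ is. Since $\|h\|_{L^2(B_L)}\les L^{-n/2}\|h\|_\infty$ and $\|f_L\|_\infty=\|f_0\|_\infty$, the case $p=\infty$ of Theorem~\ref{thm:main} follows from \eqref{eq:large}.

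\begin{corollary}
If $0\leq\alpha<\frac{n+1}2-2m$ and $V\in\mathcal G_\alpha$, then $W_\pm(V)$ are unbounded on $L^\infty(\R^n)$.
\end{corollary}

\section{Extension to finite $p$}\label{sec:p}

The same potentials and the same test functions work for every $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\in\mathcal G_\alpha$. The hypotheses imply $p>2$, so H\"older's inequality gives $\|h\|_{L^2(B_L)}\les L^{\frac np-\frac n2}\|h\|_p$. Recall that $\|f_L\|_p=\|f_0\|_p$. Along the sequence given by Proposition~\ref{prop:generic} we therefore have
$$
\frac{\|W_-(V)f_L\|_p}{\|f_L\|_p}\gtrsim\frac{L^{\frac{n+1}2-2m-\frac np-\alpha}}{\log L}\longrightarrow\infty,
$$
because $\alpha<\frac{n+1}2-2m-\frac np$. Hence $W_-(V)$ is unbounded on $L^p(\R^n)$, and by conjugation so is $W_+(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMY} H.~Cheng, C.~Miao and X.~Yao, \emph{Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\geq3$}, preprint (2026), arXiv:2610.00869.

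\bibitem{Cook} J.~M. Cook, \emph{Convergence to the M{\o}ller wave-matrix}, J. Math. and Phys. 36 (1957), 82--87.

\bibitem{EW} V.~Enss and R.~Weder, \emph{The geometrical approach to multidimensional inverse scattering}, J. Math. Phys. 36 (1995), 3902--3921.

\bibitem{EGG} M.~B. Erdo\u{g}an, M.~Goldberg and W.~R. Green, \emph{Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators}, J. Funct. Anal. 285 (2023), no.~5, 110008; arXiv:2206.12929.

\bibitem{EG1} M.~B. Erdo\u{g}an and W.~R. Green, \emph{The $L^p$-continuity of wave operators for higher order Schr\"odinger operators}, Adv. Math. 404 (2022), 108450; arXiv:2107.09620.

\bibitem{EG2} M.~B. Erdo\u{g}an and W.~R. Green, \emph{A note on endpoint $L^p$-continuity of wave operators for classical and higher order Schr\"odinger operators}, J. Differential Equations 355 (2023), 144--161; arXiv:2207.14264.

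\bibitem{FSWY} H.~Feng, A.~Soffer, Z.~Wu and X.~Yao, \emph{Decay estimates for higher-order elliptic operators}, Trans. Amer. Math. Soc. 373 (2020), 2805--2859.

\bibitem{GV} M.~Goldberg and M.~Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys. 266 (2006), 211--238; arXiv:math/0508206.

\bibitem{HT} A.~Hoshiya and K.~Taira, \emph{Modified wave operators are unbounded on $L^p$ for $p\neq2$}, preprint (2026), arXiv:2609.29729.

\bibitem{HY} S.~Huang and X.~Yao, \emph{Counterexamples to the $L^1$ and $L^\infty$ boundedness of the one-dimensional wave operators}, preprint (2026), arXiv:2606.17898.

\bibitem{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Wed} R.~Weder, \emph{The time-dependent approach to inverse scattering}, arXiv:math-ph/0203038.

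\bibitem{Yaj} K.~Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.

\end{thebibliography}

\end{document}
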